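\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{example}{Example}

\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Frac}{Frac}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}_{V_\varepsilon}}

\begin{document}

\title[The alternator formula]{An elementary proof of the alternator formula
for Iwahori-Hecke algebra modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Brubaker, Bump and Friedberg for the
image of the spherical vector in a module induced from a linear character of the
finite Hecke algebra. The proof evaluates one alternating sum in two ways and
treats all characters at once. It needs neither the Demazure character formula
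nor an expansion of Hecke operators in terms of Weyl group elements.
\end{abstract}
\maketitle

\section{Introduction and Statement of Results}

We will reprove the alternator formula of Brubaker, Bump and Friedberg
\cite[Theorem~4]{bbf}. Those authors attach a functional on the universal
principal series of a split $p$-adic group to each linear character of the
finite Hecke algebra, and their formula gives its values on translates of the
spherical vector. Its special cases include the formulas of Macdonald
\cite{mac71} and of Casselman and Shalika \cite{cs}, as well as the formula for
the non-split Bessel model of $SO_{2n+1}$.

The idea is easiest to see for the trivial character. In that case the sum
$\Theta=\sum_w T_w$ of the standard basis of the finite Hecke algebra takes any
Laurent polynomial $f$ to a symmetric one. The claim is that $\Theta f=Sf$, where
$Sf=\sum_w w(cf)$ for a certain rational function $c$. To see this, compute
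$S\Theta f$. A rank one calculation shows that $ST_w=q^{\ell(w)}S$, so the answer
is $\sum_w q^{\ell(w)}$ times $Sf$. Since $\Theta f$ is symmetric, the answer is
also $S(1)$ times $\Theta f$. The two multipliers are equal, by the argument
that proves Weyl's denominator formula.

We turn to the general case, keeping the notation of \cite{bbf}. Fix a $p$-adic
field $F$, with integers $\mathcal{O}$, uniformizer $\pi$ and residue
cardinality $q$, and a split connected reductive group $G$ over $F$. Choose a
Borel subgroup $B=TU$ over $\mathcal{O}$, and let $I\subset G(\mathcal{O})$ be the
corresponding Iwahori subgroup. Write $\Phi\supset\Phi^+$ for the roots and
positive roots, $W$ for the Weyl group, $P^\vee$ for the lattice of coweights,
and $\rho^\vee$ for half the sum of the positive coroots. The group ring
$R=\mathbb{C}[P^\vee]$ has basis $\pi^\mu$, $\mu\in P^\vee$. We set
\[
 \A=\sum_{w\in W}(-1)^{\ell(w)}w, \qquad W(q)=\sum_{w\in W}q^{\ell(w)}.
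\]

Let $\HH=C_c(I\backslash G/I)$, where $I$ has volume $1$. The functions
$T_w=1_{IwI}$ with $w\in W$ span the finite Hecke algebra $\HH_0$. We take as
known the following standard facts, for which see Haines, Kottwitz and Prasad
\cite[Section~1]{hkp}. The ring $R$ embeds in $\HH$, and multiplication
$R\otimes\HH_0\to\HH$ is bijective. We have $T_wT_{w'}=T_{ww'}$ when
$\ell(ww')=\ell(w)+\ell(w')$. For a simple reflection $s=s_\alpha$ and $f\in R$,
writing $f^s=s(f)$, we have
\begin{equation}\label{relations}
 (T_s-q)(T_s+1)=0,\qquad
 T_sf=f^sT_s+(1-q)\frac{f^s-f}{1-\pi^{-\alpha^\vee}}.
\end{equation}
Finally, the universal principal series
$\mathcal{M}=C_c(T(\mathcal{O})U\backslash G/I)$ is a free right $\HH$-module on
$v_1=1_{T(\mathcal{O})UI}$, and $v_1\ast T_w=1_{T(\mathcal{O})UwI}$ for $w\in W$.
Its spherical vector is therefore
\[
 v^\circ=v_1\ast\Theta,\qquad\text{where }\ \Theta=\sum_{w\in W}T_w.
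\]

Now let $\varepsilon$ be a linear character of $\HH_0$. Each $\varepsilon(T_s)$
is $-1$ or $q$. Conjugate simple reflections give the same value, since they are
linked by braid relations of odd length. So $\Phi$ is the disjoint union of two
$W$-stable sets $\Phi_{-1}$ and $\Phi_q$, where a simple root $\alpha$ lies in
$\Phi_a$ if $\varepsilon(T_{s_\alpha})=a$. On each irreducible component of
$\Phi$ this is the partition by root length used in \cite{bbf}. Put
\[
 \Phi_a^+=\Phi_a\cap\Phi^+,\qquad
 \rho_\varepsilon^\vee=\frac12\sum_{\alpha\in\Phi^+_{-1}}\alpha^\vee.
\]
We identify $V_\varepsilon=\Ind_{\HH_0}^{\HH}(\varepsilon)$ with $R$ by
$f\otimes1\leftrightarrow f$, and define
\[
 \FF:\mathcal{M}\longrightarrow V_\varepsilon,\qquad
 v_1\ast h\longmapsto h\cdot\pi^{\rho^\vee_\varepsilon}.
\]
The roots take integer values on $\rho_\varepsilon^\vee$. If it is not already a
cocharacter of $T$, we adjoin it to $P^\vee$ and enlarge $\HH$ by means of
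(\ref{relations}); this has no effect on the proofs.

\begin{theorem}[Brubaker-Bump-Friedberg]\label{main}
For every linear character $\varepsilon$ of $\HH_0$ and every coweight $\lambda$,
\[
 \FF(v^\circ\ast\pi^\lambda)=
 \frac{\pi^{-\rho^\vee_\varepsilon}\prod_{\alpha\in\Phi^+_{-1}}(1-q\pi^{\alpha^\vee})}
      {\pi^{\rho^\vee}\prod_{\alpha\in\Phi^+}(\pi^{-\alpha^\vee}-1)}\;
 \A\Bigl(\pi^{\lambda+2\rho^\vee_\varepsilon-\rho^\vee}
      \prod_{\alpha\in\Phi^+_q}(1-q\pi^{\alpha^\vee})\Bigr).
\]
\end{theorem}

\begin{remark}
In the July 2015 version of \cite{bbf}, whose numbering we follow, the factors in
the denominator are printed as $1-\pi^{-\alpha^\vee}$. The resulting sign
$(-1)^{|\Phi^+|}$ is a misprint. In rank one, with $\varepsilon(T_s)=q$ and
$\lambda=0$, the left side is $1+q$, whereas the printed right side is $-(1+q)$.
The sign above agrees with the final expressions in Examples~1 and~2 of
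\cite{bbf}.
\end{remark}

The formula becomes more symmetric if we allow half coweights. We compute in the
fraction field of $\mathbb{C}[\frac12P^\vee]$. For any root $\alpha$, positive or
negative, let
\[
 d_\alpha=\pi^{-\alpha^\vee/2}-q\pi^{\alpha^\vee/2},\qquad
 \delta_\alpha=\pi^{-\alpha^\vee/2}-\pi^{\alpha^\vee/2},
\]
and form the products
\[
 D_{-1}=\prod_{\alpha\in\Phi^+_{-1}}d_\alpha,\qquad
 D_q=\prod_{\alpha\in\Phi^+_q}d_\alpha,\qquad
 D=D_{-1}D_q,\qquad
 \Delta=\prod_{\alpha\in\Phi^+}\delta_\alpha.
\]
The action of $\HH_0$ on $V_\varepsilon=R$ extends to $\Frac(R)$, as we recall in
Section~\ref{action}, and Theorem~\ref{main} is a special case of the following
identity.

\begin{theorem}\label{operator}
For every $\varepsilon$ and every $f\in\Frac(R)$,
\[
 \Theta\cdot f=\frac{D_{-1}}{\Delta}\,\A(D_qf).
\]
\end{theorem}

Conjugating by $\pi^{\rho^\vee_\varepsilon}$ turns this into the operator identity
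\cite[Theorem~13]{bbf}, with the signs in the operator $\Omega$ of that paper
fixed so that $\Omega=\Delta^{-1}\A\,\pi^{-\rho^\vee}$. The identification of
$\FF$ with particular $p$-adic functionals in \cite[Theorems~1--3]{bbf} is a
separate matter, which we neither use nor reprove.

Several proofs precede ours. In \cite{bbf}, $\Theta$ is expanded as a combination
of Weyl group elements with rational coefficients. Symmetries on the left and
right leave one unknown coefficient. An analysis of denominators and degrees shows
that it is independent of $q$, and it is then found at $q=0$ from the Demazure
character formula. Luo \cite{luo} has recently extended the case of the sign
character to unequal parameters, again counting degrees in $q$, and Mihalcea and
Su \cite{ms} approach the sign case through the $K$-theory of the flag variety.

The simplest earlier argument known to us is the one behind Macdonald's
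symmetrizer formula \cite[(5.5.14)]{mac03}; see also \cite{cr}. Brubaker,
Buciumas, Bump and Friedberg \cite{bbbf} use it for the sign character, and it
adapts to the others. It too expands $\Theta$ in the twisted group algebra
$\Frac(R)\rtimes W$, where coefficients may be compared because distinct field
automorphisms are linearly independent. Symmetry reduces the problem to the
coefficient of the longest element $w_0$. Triangularity shows that only $T_{w_0}$
contributes to it. That contribution is computed by listing the positive roots
along a reduced word for $w_0$.

Our proof dispenses with these steps, because it never expands a product of Hecke
operators. It uses one formula for a single generator (Lemma~\ref{rankone}) and
one identity of Laurent polynomials, which involves neither the Hecke algebra nor
$\varepsilon$ nor $f$ (Proposition~\ref{poincare}). Both are proved in full below,
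and the single line (\ref{twoways}) combines them. Macdonald's argument is itself
short, so the saving over it lies in the apparatus required more than in length.

The ingredients have a history. Proposition~\ref{poincare} is due to Macdonald
\cite{mac72}, and its proof is the classical one for the denominator formula.
Lemma~\ref{rankone} rewrites the familiar factorization of a Demazure-Lusztig
operator so that it holds for every $\varepsilon$. A comparison of Hecke and Weyl
group symmetrizers through their kernels and images appears in Kirillov
\cite[Lecture~8]{kirillov}. The Poincar\'e series is also used to normalize the
symmetrizer for infinite Weyl groups, where there is no $w_0$; see Cherednik and Ma
\cite{cm} and Bardy-Panse, Gaussent and Rousseau \cite{bgr}. In those works the
proportionality of the two symmetrizers is first obtained from an expansion in Weyl
group elements. Our contribution is the observation that (\ref{twoways}) yields the
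proportionality and its constant together, for all characters, with no such
expansion.

\section{A simple reflection acting on $\Ind_{\HH_0}^{\HH}(\varepsilon)$}
\label{action}

By (\ref{relations}), the generator $T_s$ with $s=s_\alpha$ acts on
$V_\varepsilon=R$ by
\begin{equation}\label{Taction}
 T_s\cdot f=\varepsilon(T_s)f^s+(1-q)\frac{f^s-f}{1-\pi^{-\alpha^\vee}}.
\end{equation}
The same formula defines an action of $\HH_0$ on $\Frac(R)$. Indeed, these
operators commute with multiplication by $W$-invariants, and any fraction can be
written with a $W$-invariant denominator, so the relations that hold on $R$
persist.

We will use repeatedly that $w(d_\beta)=d_{w\beta}$, and that $s_\alpha$ sends
$\alpha$ to $-\alpha$ and permutes the other positive roots. For this and the
other elementary facts about root systems used below, see
\cite[Chapter~VI, \S1]{bourbaki}.

\begin{lemma}\label{rankone}
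Let $s=s_\alpha$ be a simple reflection, let $f\in\Frac(R)$, and put
$g=f/D_{-1}$. Then
\begin{equation}\label{key}
 (T_s-q)\cdot f=d_{-\alpha}D_{-1}\,\frac{g-g^s}{\delta_\alpha}.
\end{equation}
Consequently:
\begin{enumerate}
\item[(i)] if $T_s\cdot f=qf$, then $f/D_{-1}$ is fixed by $s$;
\item[(ii)] $\A\bigl(D_q\,(T_s\cdot f)\bigr)=q\,\A(D_qf)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $x=\pi^{\alpha^\vee/2}$, so that $\delta_\alpha=x^{-1}-x$ and
$1-\pi^{-\alpha^\vee}=-x^{-1}\delta_\alpha$. Then (\ref{Taction}) gives
\[
 \delta_\alpha\,(T_s-q)\cdot f
 =\bigl[(1-q)x-q\delta_\alpha\bigr]f
  -\bigl[(1-q)x-\varepsilon(T_s)\delta_\alpha\bigr]f^s.
\]
The first bracket is $x-qx^{-1}=d_{-\alpha}$. If $\varepsilon(T_s)=q$, the second
bracket is also $d_{-\alpha}$, and $D_{-1}^s=D_{-1}$. If $\varepsilon(T_s)=-1$, it
is $x^{-1}-qx=d_\alpha$, and $D_{-1}^s=D_{-1}d_{-\alpha}/d_\alpha$. In both cases
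the second bracket equals $d_{-\alpha}D_{-1}/D_{-1}^s$. This proves (\ref{key}),
and (i) follows.

Multiplying (\ref{key}) by $D_q$, we obtain
\[
 D_q\,(T_s-q)\cdot f=(d_{-\alpha}D)\,\frac{g-g^s}{\delta_\alpha}.
\]
The first factor on the right is the product of the $d_\beta$ over the $s$-stable
set $\Phi^+\cup\{-\alpha\}$. In the second factor, $s$ negates both numerator and
denominator. So the right side is fixed by $s$. Since $\A s=-\A$, it is killed by
$\A$, which is (ii).
\end{proof}

\section{A deformation of the denominator formula}

\begin{proposition}[Macdonald, Theorem 2.8 of \cite{mac72}]\label{poincare}
We have $\A(D)=W(q)\Delta$.
\end{proposition}

\begin{proof}
For $w\in W$, the product $w(D)$ has one factor $d_\beta$ or $d_{-\beta}$ for each
positive root $\beta$. The second alternative occurs for the $\ell(w)$ positive
roots with $w^{-1}\beta<0$. Hence
\[
 (-1)^{\ell(w)}w(D)=\pi^{-\rho^\vee}
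 \prod_{\substack{\beta>0\\ w^{-1}\beta>0}}(1-q\pi^{\beta^\vee})
 \prod_{\substack{\beta>0\\ w^{-1}\beta<0}}(q-\pi^{\beta^\vee}),
\]
in which $\pi^{-\rho^\vee}$ has coefficient $q^{\ell(w)}$. Also
$\Delta=\pi^{-\rho^\vee}\prod_{\beta>0}(1-\pi^{\beta^\vee})$. So
$\pi^{-\rho^\vee}$ cancels from $E=\A(D)-W(q)\Delta$, and every exponent occurring
in $E$ has the form $\nu-\rho^\vee$, with $\nu$ a nonempty sum of positive coroots.

Suppose that $E\neq0$. Since $E^s=-E$ for each simple reflection $s$, the set of
exponents of $E$ is $W$-stable, and none of them is fixed by a simple reflection.
Each $W$-orbit meets the closed antidominant chamber, so some exponent
$\nu-\rho^\vee$ is strictly antidominant. That is,
\[
 \langle\alpha,\nu\rangle<\langle\alpha,\rho^\vee\rangle=1
 \qquad\text{for all simple roots }\alpha.
\]
The numbers $\langle\alpha,\nu\rangle$ are integers, so they are at most $0$. Thus
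$\langle\rho,\nu\rangle\le0$, where $\rho$ is half the sum of the positive roots.
This is a contradiction, since $\rho$ is positive on every positive coroot.
\end{proof}

\section{Proofs of Theorems~\ref{main} and~\ref{operator}}

\begin{proof}[Proof of Theorem~\ref{operator}]
For each simple reflection $s$ we have
$\Theta=(1+T_s)\sum_{\ell(sw)>\ell(w)}T_w$, so $T_s\Theta=q\Theta$ by the
quadratic relation. By Lemma~\ref{rankone}(i), the quotient
$(\Theta\cdot f)/D_{-1}$ is $W$-invariant, so it may be moved outside $\A$. Since
$T_w$ is a product of $\ell(w)$ generators, Lemma~\ref{rankone}(ii) gives
$\A(D_q\,(T_w\cdot f))=q^{\ell(w)}\A(D_qf)$. Summing over $w$, we find
\begin{equation}\label{twoways}
 W(q)\,\A(D_qf)=\A\bigl(D_q\,(\Theta\cdot f)\bigr)
 =\A\Bigl(D\,\frac{\Theta\cdot f}{D_{-1}}\Bigr)
 =\A(D)\,\frac{\Theta\cdot f}{D_{-1}}.
\end{equation}
Now substitute $\A(D)=W(q)\Delta$ and cancel the positive integer $W(q)$.
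\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $v^\circ\ast\pi^\lambda=v_1\ast\Theta\pi^\lambda$, the left side is
$\Theta\cdot\pi^{\lambda+\rho^\vee_\varepsilon}$. Apply Theorem~\ref{operator} to
$f=\pi^{\lambda+\rho^\vee_\varepsilon}$, and insert
\begin{gather*}
 D_{-1}=\pi^{-\rho^\vee_\varepsilon}\prod_{\alpha\in\Phi^+_{-1}}(1-q\pi^{\alpha^\vee}),
 \qquad
 D_q=\pi^{\rho^\vee_\varepsilon-\rho^\vee}\prod_{\alpha\in\Phi^+_q}(1-q\pi^{\alpha^\vee}),\\
 \Delta=\pi^{\rho^\vee}\prod_{\alpha\in\Phi^+}(\pi^{-\alpha^\vee}-1).
\end{gather*}
The result is the stated formula.
\end{proof}

Three examples show how the normalizations work out.

\begin{example}
For the sign character, $D_q=1$ and $\rho^\vee_\varepsilon=\rho^\vee$. Let
$\lambda$ be dominant, and let $\chi_\lambda$ be the irreducible character of the
dual group with highest weight $\lambda$. By Weyl's character formula,
\[
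 \FF(v^\circ\ast\pi^\lambda)=\frac{D}{\Delta}\,\A(\pi^{\lambda+\rho^\vee})
 =q^{|\Phi^+|}\pi^{\rho^\vee}\prod_{\alpha\in\Phi^+}(1-q^{-1}\pi^{-\alpha^\vee})\,
 \chi_\lambda.
\]
This is the expression in the Casselman-Shalika formula, normalized as in
\cite[Example~1]{bbf}.
\end{example}

\begin{example}
For the trivial character, $D_{-1}=1$ and $\rho^\vee_\varepsilon=0$. Since
$w(\Delta)=(-1)^{\ell(w)}\Delta$, we get the sum in Macdonald's formula for the
spherical function:
\[
 \FF(v^\circ\ast\pi^\lambda)=\frac{\A(D\pi^\lambda)}{\Delta}
 =\sum_{w\in W}w\Bigl(\pi^\lambda\prod_{\alpha\in\Phi^+}
 \frac{1-q\pi^{\alpha^\vee}}{1-\pi^{\alpha^\vee}}\Bigr).
\]
The function $c$ of the introduction is thus $D/\Delta$.
\end{example}

\begin{example}
Let $G=SO_5$, and let $\varepsilon$ be $-1$ at the long simple root and $q$ at the
short one. This is the character that \cite{bbf} attaches to the Bessel model.
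Write $z_i=\pi^{e_i}$. The long positive roots have coroots $e_1\pm e_2$ and the
short ones have coroots $2e_1,2e_2$, so $\pi^{\rho^\vee_\varepsilon}=z_1$ and
\[
 \A(D_qz_1)=\A\bigl((1-qz_1^2)(z_2^{-1}-qz_2)\bigr)
 =(q+q^2)\,\A(z_1^2z_2)=(q+q^2)\Delta.
\]
Therefore $\FF(v^\circ)=q(1+q)\,z_1^{-1}(1-qz_1z_2)(1-qz_1z_2^{-1})$, as one may
confirm directly from (\ref{Taction}).
\end{example}

\begin{thebibliography}{99}

\bibitem{bgr} \textsc{Bardy-Panse, N., Gaussent, S., and Rousseau, G.}
Macdonald's formula for Kac-Moody groups over local fields. arXiv:1709.05212.

\bibitem{bourbaki} \textsc{Bourbaki, N.}
\emph{Groupes et alg\`ebres de Lie, Chapitres IV, V et VI}. Hermann, Paris, 1968.

\bibitem{bbbf} \textsc{Brubaker, B., Buciumas, V., Bump, D., and Friedberg, S.}
Hecke modules from metaplectic ice. \emph{Selecta Math. 24} (2018), 2523--2570.
arXiv:1704.00701.

\bibitem{bbf} \textsc{Brubaker, B., Bump, D., and Friedberg, S.}
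Matrix coefficients and Iwahori-Hecke algebra modules. \emph{Adv. Math. 299}
(2016), 247--271. arXiv:1507.07572.

\bibitem{cs} \textsc{Casselman, W., and Shalika, J.}
The unramified principal series of $p$-adic groups. II. The Whittaker function.
\emph{Compositio Math. 41} (1980), 207--231.

\bibitem{cm} \textsc{Cherednik, I., and Ma, X.}
Spherical and Whittaker functions via DAHA I. \emph{Selecta Math. 19} (2013),
737--817.

\bibitem{cr} \textsc{Colmenarejo, L., and Ram, A.}
$c$-functions and Koornwinder polynomials. arXiv:2410.19957.

\bibitem{hkp} \textsc{Haines, T. J., Kottwitz, R. E., and Prasad, A.}
Iwahori-Hecke algebras. \emph{J. Ramanujan Math. Soc. 25} (2010), 113--145.

\bibitem{kirillov} \textsc{Kirillov, A. A., Jr.}
Lectures on affine Hecke algebras and Macdonald's conjectures.
\emph{Bull. Amer. Math. Soc. 34} (1997), 251--292.

\bibitem{luo} \textsc{Luo, Y.}
A tale of two idempotents: Casselman-Shalika and spherical genericity.
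arXiv:2607.28354.

\bibitem{mac71} \textsc{Macdonald, I. G.}
\emph{Spherical functions on a group of $p$-adic type}. Publications of the
Ramanujan Institute, No.~2, Madras, 1971.

\bibitem{mac72} \textsc{Macdonald, I. G.}
The Poincar\'e series of a Coxeter group. \emph{Math. Ann. 199} (1972), 161--174.

\bibitem{mac03} \textsc{Macdonald, I. G.}
\emph{Affine Hecke algebras and orthogonal polynomials}. Cambridge Tracts in
Mathematics 157, Cambridge University Press, 2003.

\bibitem{ms} \textsc{Mihalcea, L. C., and Su, C.}
Whittaker functions from motivic Chern classes. With an appendix joint with
D.~Anderson. arXiv:1910.14065.

\end{thebibliography}

\end{document}
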